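\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\title{On the $k$-volume rigidity of the complete complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lew, Nevo, Peled and Raz proved that the generic $k$-volume rigidity matroid of $n$ points in $\RR^d$ has rank $dn-\binom{d+1}{2}$ whenever $1\le k\le d-1$ and $n\ge\max\{d+1,k+3\}$. We give a short, self-contained proof that treats all these parameters at once and uses no induction. It rests on the observation that the first-order change in the length of an edge is determined by the first-order changes in the $k$-volumes spanned by any $k+3$ vertices that include its endpoints.
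\end{abstract}

\section{Introduction}

Given a $k$-dimensional simplicial complex $X$, write $X_i$ for the set of its faces with $i+1$ vertices. A \emph{configuration} $\p\in(\RR^d)^{|X_0|}$ assigns a point $\p(v)\in\RR^d$ to each vertex $v$, and hence a $k$-volume $\vol_k(\sigma)$ to each $\sigma\in X_k$. It is \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$. The Jacobian of the polynomial map
\[
\p\longmapsto\big(\vol_k(\sigma)^2\big)_{\sigma\in X_k}
\]
is called the \emph{$(k,d)$-volume rigidity matrix}, and is denoted by $\cB(X,\p)$. Its row matroid at a generic $\p$ is the \emph{$(k,d)$-volume rigidity matroid} $\cM_{k,d}(X)$. Similarly, the Jacobian of the squared edge lengths is the usual rigidity matrix of the graph $(X_0,X_1)$, which we denote by $R(X,\p)$.

Write $\Delta_{n,k}$ for the complex of all subsets of $[n]$ with at most $k+1$ elements. Our purpose is to give a simpler proof of the following theorem.

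\begin{thm}[{Lew, Nevo, Peled and Raz \cite[Theorem 2]{LNPR}}]\label{thm:main}
Suppose that $d\ge2$, and that either (i) $k=d-1$ and $n\ge d+2$, or (ii) $1\le k\le d-2$ and $n\ge d+1$. Then
\[
\rank(\cM_{k,d}(\Delta_{n,k}))=dn-\binom{d+1}{2}.
\]
\end{thm}

Together, (i) and (ii) describe exactly the range
\begin{equation}\label{eq:range}
1\le k\le d-1,\qquad n\ge k+3,\qquad n\ge d+1.
\end{equation}

The proof in \cite{LNPR} builds up the rank one vertex at a time, by means of a geometric vertex addition lemma. The induction starts from two separate base cases, which are handled with the Cayley--Menger determinant, a lemma on dihedral angles, and Gottlieb's theorem \cite{Gottlieb} on the rank of inclusion matrices.

We compare kernels instead: we show that an infinitesimal motion that preserves all $k$-volumes preserves all edge lengths. This can be checked one edge at a time, inside a set of $k+3$ vertices, however large $n$ and $d$ may be. So no vertex is ever added, and (i) and (ii) need not be distinguished. The remaining statement about $k+3$ vertices comes down to a triangular determinant and a four-term inclusion--exclusion identity. The only geometric fact that we take for granted is Gram's formula for the volume of a simplex.

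\begin{remarks}\,
\begin{enumerate}[leftmargin=*]
\item Two ingredients are borrowed from \cite{LNPR}. One is the factorization \eqref{eq:chain}. The other is the idea of evaluating at a regular simplex together with its centroid and rescaling to an inclusion matrix, which is used there for the base case $k=d-1$, $n=d+2$. Our contribution is to observe that this one configuration yields the entire theorem, and to analyze it by a direct computation.

\item Case (ii) was found independently by Cruickshank, Jackson and Tanigawa \cite[Theorem 5]{CJT}. They too begin with $k+3$ vertices, where they use the spectrum of a Kneser graph, and they continue by two inductions and a gluing lemma. Earlier, Mohar and Rivin \cite{MR} used the same spectrum to show that the Jacobian of the codimension-$2$ volumes of a simplex with respect to its edge lengths is invertible at the regular simplex. A regular simplex with $k+3$ vertices requires $d\ge k+2$, so these arguments do not cover case (i).
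\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} contains two short lemmas, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:main}. Section \ref{sec:discussion} records what the same argument gives for complexes that are not complete.

\section{Preliminary results}\label{sec:prelim}

\subsection{Gram's formula}

Write $\dd_{ij}=\|\p(i)-\p(j)\|^2$, so that $\dd_{ii}=0$. For a simplex $\sigma$ with vertices labeled $0,1,\ldots,k$, Gram's formula states that $(k!)^2\vol_k(\sigma)^2=\det G$, where
\begin{equation}\label{eq:gram}
G_{ij}=\langle \p(i)-\p(0),\,\p(j)-\p(0)\rangle=\tfrac12(\dd_{0i}+\dd_{0j}-\dd_{ij}),\qquad 1\le i,j\le k.
\end{equation}
Thus $\vol_k(\sigma)^2$ is a polynomial $g_\sigma$, with rational coefficients, in the squared edge lengths of $\sigma$. This polynomial does not depend on the labeling, because the squared edge lengths of non-degenerate $k$-simplices fill a non-empty open set, namely the set on which $G$ is positive definite.

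Let $\cC(X,\p)$ be the $|X_k|\times|X_1|$ matrix of the derivatives $\partial g_\sigma/\partial\dd_e$, evaluated at the squared edge lengths of $\p$. Its $(\sigma,e)$-entry is zero unless $e\subset\sigma$, and the chain rule gives
\begin{equation}\label{eq:chain}
\cB(X,\p)=\cC(X,\p)\cdot R(X,\p).
\end{equation}
The next lemma computes $\cC$ for squared lengths of the form $a_i+a_j$. (This form is Egerv\'ary's parametrization of orthocentric point systems; see \cite{EHM}.)

\begin{lem}\label{lem:derivative}
Let $k\ge1$ and $\sigma\in X_k$. Suppose that there are real numbers $(a_v)_{v\in\sigma}$ such that $\dd_{ij}=a_i+a_j$ for all distinct $i,j\in\sigma$. Then, for every edge $e\subset\sigma$,
\[
(k!)^2\,\cC(X,\p)_{\sigma,e}=\prod_{v\in\sigma\setminus e}a_v.
\]
\end{lem}

\begin{proof}
For $k=1$ both sides equal $1$. For $k\ge2$, label $\sigma$ so that $e=\{1,2\}$. In \eqref{eq:gram}, the variable $\dd_{12}$ occurs only in $G_{12}$ and $G_{21}$, each time with coefficient $-\frac12$. Since $G$ is symmetric, both of these entries have cofactor $-\det G'$, where $G'$ is $G$ without its first row and second column. Hence $\partial\det G/\partial\dd_{12}=\det G'$. By assumption, $G_{ii}=a_0+a_i$, and $G_{ij}=a_0$ for $i\ne j$. Therefore
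\[
\det G'=\det\begin{bmatrix}
a_0&a_0&\cdots&a_0\\
a_0&a_0+a_3&\cdots&a_0\\
\vdots&\vdots&\ddots&\vdots\\
a_0&a_0&\cdots&a_0+a_k
\end{bmatrix}=a_0\prod_{i=3}^k a_i,
\]
since subtracting the first row from the others leaves a triangular matrix.
\end{proof}

\subsection{Inclusion--exclusion}

The second lemma is a small special case of Gottlieb's theorem \cite{Gottlieb}. A standard counting argument proves it directly.

\begin{lem}\label{lem:sums}
Let $k\ge1$ and $|V|=k+3$. Give each pair $\{i,j\}\subset V$ a real weight $w_{ij}$, and put $w(U)=\sum_{\{i,j\}\subset U}w_{ij}$ for $U\subset V$. If $w(U)=0$ whenever $|U|=k+1$, then all the weights are zero.
\end{lem}

\begin{proof}
Double counting gives $(|U|-2)\,w(U)=\sum_{v\in U}w(U\setminus\{v\})$. So $w(U)=0$ also for $|U|=k+2$, and then for $U=V$. Consequently, for every pair $\{i,j\}$,
\[
w_{ij}=w(V)-w(V\setminus\{i\})-w(V\setminus\{j\})+w(V\setminus\{i,j\})=0.\qedhere
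\]
\end{proof}

\section{Proof of main result}\label{sec:main}

We prove one statement about each factor in \eqref{eq:chain}. The second is the classical infinitesimal rigidity of the complete graph, and its usual proof is included only for completeness.

\begin{prop}\label{prop:C}
If $1\le k\le d-1$, $n\ge k+3$ and $\p\in(\RR^d)^n$ is generic, then $\cC(\Delta_{n,k},\p)$ has trivial kernel.
\end{prop}

\begin{prop}\label{prop:R}
If $k\ge 1$, $n\ge d+1$ and $\p\in(\RR^d)^n$ is generic, then $R(\Delta_{n,k},\p)$ has rank $dn-\binom{d+1}{2}$.
\end{prop}

Both propositions apply in the range \eqref{eq:range}. By \eqref{eq:chain} and Proposition \ref{prop:C}, the matrices $\cB(\Delta_{n,k},\p)$ and $R(\Delta_{n,k},\p)$ have the same kernel, and so the same rank. Proposition \ref{prop:R} then gives Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:C}]
It is enough to treat $n=k+3$. Indeed, let $\cC(\Delta_{n,k},\p)z=0$, let $e$ be any edge, and choose a set $V\supset e$ of $k+3$ vertices. The rows of the simplices inside $V$ involve only edges inside $V$. So the restriction of $z$ to these edges lies in the kernel of $\cC(\Delta_{k+3,k},\p|_V)$. As $\p|_V$ is generic, the case $n=k+3$ gives $z_e=0$.

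For $n=k+3$ the matrix is square, since $\binom{k+3}{k+1}=\binom{k+3}{2}$, and its determinant is a polynomial in $\p$ with rational coefficients. We therefore need just one configuration $\q$ at which the kernel is trivial. Take the $k+2$ standard basis vectors of $\RR^{k+2}$ and their centroid. These points lie in an affine hyperplane, of dimension $k+1\le d$, so they have an isometric copy $\q$ in $\RR^d$. The squared distance between two basis vectors is $2$, and that between a basis vector and the centroid is $1-\frac1{k+2}$. Hence $\dd_{ij}=a_i+a_j$ for all $i\ne j$, where
\[
a_v=1\ \text{ for the basis vectors},\qquad a_v=-\tfrac{1}{k+2}\ \text{ for the centroid}.
\]
Now suppose that $\cC(\Delta_{k+3,k},\q)z=0$. By Lemma \ref{lem:derivative}, and since no $a_v$ is zero, this says that
\[
\sum_{\{i,j\}\subset\sigma}\frac{z_{ij}}{a_ia_j}=0\qquad\text{for every set $\sigma$ of $k+1$ vertices}.
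\]
Lemma \ref{lem:sums}, with $w_{ij}=z_{ij}/(a_ia_j)$, gives $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
The kernel consists of those $u\in(\RR^d)^n$ that satisfy
\[
\langle\p(i)-\p(j),\,u(i)-u(j)\rangle=0\qquad\text{for all } i,j.
\]
It contains the \emph{trivial motions} $u(i)=A\p(i)+b$, where $A$ is skew-symmetric and $b\in\RR^d$. As $\p(1),\ldots,\p(d+1)$ is an affine basis, these form a space of dimension $\binom d2+d=\binom{d+1}2$.

Conversely, given $u$ in the kernel, choose a matrix $A$ and a vector $b$ such that $u(i)=A\p(i)+b$ for $i\le d+1$. The quadratic form $\langle x,Ax\rangle$ vanishes on the basis vectors $\p(i)-\p(d+1)$, $i\le d$, and on their pairwise differences. By polarization it is zero, so $A$ is skew-symmetric. After subtracting a trivial motion, we may thus assume that $u(i)=0$ for $i\le d+1$. Every $u(j)$ is then orthogonal to the vectors $\p(j)-\p(i)$, $i\le d+1$, which span $\RR^d$. Hence $u=0$.
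\end{proof}

\section{Discussion}\label{sec:discussion}

In the proof of Proposition \ref{prop:C}, completeness of the complex served only to place each edge in a copy of $\Delta_{k+3,k}$. The same proof therefore gives more.

\begin{cor}\label{cor:general}
Let $1\le k\le d-1$, and let $X$ be a $k$-dimensional complex in which every edge belongs to a subcomplex isomorphic to $\Delta_{k+3,k}$. Then $\cC(X,\p)$ has trivial kernel for generic $\p$, and the rank of $\cM_{k,d}(X)$ equals the rank of the graph $(X_0,X_1)$ in the generic $d$-rigidity matroid.
\end{cor}

The hypothesis holds for the $k$-skeleton of any pure complex of dimension at least $k+2$. For example, Kalai \cite{Kalai} proved that the graph of a connected closed triangulated $(d-1)$-manifold is generically rigid in $\RR^d$ when $d\ge4$. So the $k$-skeleton of such a manifold on $n$ vertices has rank $dn-\binom{d+1}2$ for all $1\le k\le d-3$, which recovers \cite[Theorem 1]{CJT}.

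Lew, Nevo, Peled and Raz \cite[Conjecture 9]{LNPR} conjecture a formula for the rank of $\cM_{k,d}(X)$ when $d\ge3$, $1\le k\le d-1$ and $|X_0|\ge d+2$. It should be the largest size of a set of edges that is independent in the generic $d$-rigidity matroid and whose members can be matched to distinct $k$-faces containing them. The complexes in Corollary \ref{cor:general} satisfy this conjecture. Indeed, for them $\cC(X,\p)$ has a non-zero $|X_1|\times|X_1|$ minor, and a non-zero term in its expansion matches all the edges to distinct $k$-faces containing them. The conjectured value is then simply the rank of the graph.

\end{document}
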